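\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\eps}{\varepsilon}
\newcommand{\jr}{\langle r\rangle}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\dv}{div}

\title{Remarks on Lorentz boosts and global solutions\\ for wave equations with multiple speeds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Lorentz boosts of a wave can be estimated through their divergence and curl, without being commuted with the equation. This gives a short proof of small data global existence for quasilinear wave equations with multiple speeds under the standard null conditions in three dimensions. The same argument, with one estimate near the boundary added, covers obstacles whose local energy decay loses a derivative.
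\end{abstract}

\section{Introduction}

Consider the operator $\square_c=\partial_t^2-c^2\Delta$ on $[0,\infty)\times\R^3$, together with the scaling, the rotations and the Lorentz boosts
\[
L=t\partial_t+x\cdot\nabla,\qquad
\Omega_{ij}=x_i\partial_j-x_j\partial_i,\qquad
\Lambda_c=c^2t\nabla+x\,\partial_t .
\]
For a single speed, small solutions of quadratic wave equations are global under the null condition (Christodoulou \cite{Ch}, Klainerman \cite{Kl}). In Klainerman's proof these vector fields account for both the decay of the solution and the gain in the null forms. The boosts depend on $c$, however, and cannot be commuted with a system which has several speeds. The known proofs for such systems replace them by other tools.

Our starting point is that the boosts need not be commuted in order to be estimated. For a scalar function $w$, regard $\Lambda_cw$ as a vector field on $\R^3$. Direct differentiation gives
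\begin{equation}\label{divcurl}
\dv\Lambda_cw=(L+3)\partial_tw-t\,\square_cw,\qquad
\partial_i(\Lambda_cw)_j-\partial_j(\Lambda_cw)_i=-\Omega_{ij}\partial_tw .
\end{equation}
Thus $\|\nabla\Lambda_cw\|_{L^2}$ is controlled by $L$, $\Omega$ and the equation. Each component of a system may then be given the boosts of its own speed. We use this to reprove the two main theorems of Lindblad, Nakamura and Sogge \cite{LNS} under the same hypotheses. Apart from local existence, we quote only the Sobolev, Hardy and Poincar\'e inequalities, elliptic regularity and Huygens' principle.

\subsection{The Cauchy problem}

Let $c_1,\dots,c_D>0$. For $u=(u_1,\dots,u_D)$ we study
\begin{equation}\label{P}
\square_{c_I}u_I=F_I(u',u'')\quad(1\le I\le D),\qquad u(0)=f,\quad\partial_tu(0)=g .
\end{equation}
Here $u'$ and $u''$ are the first and second space-time derivatives, $\partial_0=\partial_t$, and
\[
F_I=\sum_{J,K=1}^D\Big(\sum_{i,j=0}^3B_I^{JKij}\,\partial_iu_J\,\partial_ju_K
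+\sum_{i,j,l=0}^3Q_I^{JKijl}\,\partial_iu_J\,\partial_j\partial_lu_K\Big)
\]
with real constant coefficients. We assume the symmetry $Q_I^{JKijl}=Q_K^{JIilj}$ and the standard null conditions: whenever $c_I=c_J=c_K$ and $\xi_0^2=c_I^2(\xi_1^2+\xi_2^2+\xi_3^2)$,
\begin{equation}\label{null}
\sum_{i,j}B_I^{JKij}\xi_i\xi_j=\sum_{i,j,l}Q_I^{JKijl}\xi_i\xi_j\xi_l=0 .
\end{equation}

\begin{theorem}\label{T1}
If $f$ and $g$ are smooth on $\R^3$ and
\[
\eps:=\sum_{|\beta|\le12}\big(\|\langle x\rangle^{|\beta|}\partial_x^\beta\nabla f\|_{L^2}
+\|\langle x\rangle^{|\beta|}\partial_x^\beta g\|_{L^2}\big)
\]
is small enough, then \eqref{P} has exactly one solution in $C^\infty([0,\infty)\times\R^3)$.
\end{theorem}

This result goes back to Yokoyama \cite{Yo}, who estimated the fundamental solution, and to Sideris and Tu \cite{ST}. The proof in \cite{ST} combines the weighted $L^2$ estimate of Klainerman and Sideris \cite{KS} with four weighted Sobolev inequalities, and treats the regions near and far from the origin separately. The proof in \cite{LNS} combines such inequalities with two space-time $L^2$ estimates. For a single speed there are also proofs without time-dependent vector fields, by Facci and Metcalfe \cite{FM} and by Zhang and Zhou \cite{ZZ}.

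From \cite{ST} we keep the use of two energies, a higher one which grows slowly and a lower one which stays bounded. The identities \eqref{divcurl} are a rearrangement of the computation in \cite{KS}; see also \cite{SiTh} for first order systems. What appears to be new is to read them as an estimate for the boosts. After this we need no norm with the weight $ct-|x|$, no decomposition into conic regions and no space-time $L^2$ estimate. The lower energy is closed by one application of H\"older's inequality.

\subsection{The exterior problem}

Let $\K\subset\{|x|<1\}$ be a compact obstacle with smooth boundary. We assume local energy decay with a loss of one derivative. That is, there are $C,a>0$ such that every solution of $\square_1w=0$ in $\R^3\setminus\K$ which vanishes on $\partial\K$ and has data supported in $\{|x|<4\}$ obeys
\begin{equation}\label{LED}
\|w'(t)\|_{L^2(|x|<4)}\le Ce^{-at}\sum_{|\beta|\le1}\|\partial_x^\beta w'(0)\|_{L^2}.
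\end{equation}
This hypothesis is meant to allow the trapping obstacles of Ikawa \cite{Ik} as well as nontrapping ones \cite{MRS}. With $F$ as above, we study
\begin{equation}\label{PE}
\square_{c_I}u_I=F_I(u',u'')\ \text{ in }\R^3\setminus\K,\qquad u|_{\partial\K}=0,\qquad u(0)=f,\quad\partial_tu(0)=g .
\end{equation}
The data are called compatible if all the functions $\partial_t^ju(0)$, $j\ge0$, computed from the equation, vanish on $\partial\K$.

\begin{theorem}\label{T2}
Assume \eqref{LED}. If $f$ and $g$ are smooth and compatible, and
\[
\eps:=\sum_{|\beta|\le41}\|\langle x\rangle^{|\beta|+1}\partial_x^\beta f\|_{L^2}
+\sum_{|\beta|\le40}\|\langle x\rangle^{|\beta|+1}\partial_x^\beta g\|_{L^2}
\]
is small enough, then \eqref{PE} has exactly one smooth solution on $[0,\infty)\times(\R^3\setminus\K)$.
\end{theorem}

The theorem is due to Metcalfe and Sogge \cite{MS} and to Metcalfe, Nakamura and Sogge \cite{MNS}. It is stated in \cite{LNS} with $64$ derivatives in place of $41$. These proofs use space-time $L^2$ estimates, pointwise estimates for the fundamental solution, and a hierarchy of energies indexed by the number of factors $L$. Katayama and Kubo \cite{KK} avoid $L$, for compactly supported data, by means of a family of weighted $L^\infty$ estimates. The simplified energy method of \cite{MS2} is restricted to star-shaped obstacles.

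We use none of these estimates. From \cite{MS} we take the cut-off scaling field and a bound for the local energy in $L^1_t$, which we reprove as Lemma \ref{Llocal}. To avoid the hierarchy we count each rotation and each scaling as three derivatives. Weighted counting of this kind was used for linear waves by Metcalfe, Tataru and Tohaneanu \cite{MTT}. It puts the commutators near the obstacle two orders below the energy, and two orders is what the local bound loses. The proof then has the same four steps as that of Theorem \ref{T1}.

\subsection{Notation}

We write $r=|x|$, $\omega=x/r$, $\jr=(1+r^2)^{1/2}$, $\partial=(\partial_t,\nabla)$ and $\Theta_c=(L,\Omega,\Lambda_c)$. The norm $\|\cdot\|_q$ is the spatial $L^q$ norm at a fixed time. In Sections 2 and 3, $\Gamma^\alpha$ is a product of $|\alpha|$ of the fields $\partial,\Omega,L$, taken in any order. We put $|h|_k=\sum_{|\alpha|\le k}|\Gamma^\alpha h|$, with $|h|_k=0$ for $k<0$. For a solution $u$ we set
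\begin{equation}\label{norms}
E_k=\big\||u'|_k\big\|_2,\qquad
m_k=\big\|\jr^{-1}|u'|_k\big\|_2,\qquad
G_k=\sum_I\sum_{|\alpha|\le k}|\Theta_{c_I}\Gamma^\alpha u_I| .
\end{equation}
Since $[\partial,\Gamma]$ is a combination of the $\partial_j$, we have $|u'|_k\simeq\sum_{|\alpha|\le k}|(\Gamma^\alpha u)'|$. The constants in $\lesssim$, $\simeq$ and $O(\cdot)$, and those called $C$, depend only on the system and the obstacle.

Section 2 contains the estimates for Theorem \ref{T1}, and Section 3 its proof. Sections 4 and 5 do the same for Theorem \ref{T2}.

\section{Estimates for the proof of Theorem \ref{T1}}

\subsection{Energy estimates}

Given a smooth solution $u$, put
\[
\gamma_I^{Kjl}=\sum_{J,i}Q_I^{JKijl}\partial_iu_J,\qquad
(\square_\gamma w)_I=\square_{c_I}w_I-\sum_{K,j,l}\gamma_I^{Kjl}\partial_j\partial_lw_K .
\]
Suppose that $|u'|$ is small. The symmetry $\gamma_I^{Kjl}=\gamma_K^{Ilj}$ gives the usual identity
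\begin{equation}\label{enid}
2\partial_tw\cdot\square_\gamma w=\partial_te_0+\dv e+O(|\gamma'||w'|^2),
\end{equation}
where $e_0=\sum_I(|\partial_tw_I|^2+c_I^2|\nabla w_I|^2)+O(|\gamma||w'|^2)$ and $|e|\lesssim|\partial_tw||w'|$. Hence, if $w$ has bounded support in $x$ and vanishes on the boundary when there is one,
\begin{equation}\label{energy}
\|w'(t)\|_2\lesssim\|w'(0)\|_2+\int_0^t\big(\|\square_\gamma w\|_2+\|u''\|_\infty\|w'\|_2\big)\,ds .
\end{equation}

The operator $\square_c$ commutes with $\partial$ and $\Omega$, and $\square_cL=(L+2)\square_c$. So $\square_{c_I}\Gamma^\alpha u_I$ is $\Gamma^\alpha F_I$ plus a combination of the $\Gamma^\mu F_I$ with $|\mu|<|\alpha|$. By the Leibniz rule, each term of $\Gamma^\alpha F$ is bounded by $|u'|_{k_1}|u'|_{k_2}$ with $k_1+k_2\le|\alpha|+1$. Only in $\gamma\,\partial^2\Gamma^\alpha u$ does $k_1$ or $k_2$ exceed $|\alpha|$. Therefore
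\begin{equation}\label{prod}
|F|_k\lesssim|u'|_n|u'|_{k+1}\quad(k\le2n),\qquad
|\square_\gamma\Gamma^\alpha u|\lesssim|u'|_n|u'|_{2n}\quad(|\alpha|\le2n).
\end{equation}

\subsection{Local solutions}\label{Sloc}

This subsection applies to both \eqref{P} and \eqref{PE}. We use the standard local theory in the following form. There is $\delta>0$ such that smooth data of bounded support, compatible if there is an obstacle, have a smooth local solution provided that
\begin{equation}\label{cont}
\sum_{|\beta|\le9}\|\partial^\beta u'(t)\|_2\le\delta
\end{equation}
holds at $t=0$. If \eqref{cont} holds on a finite interval $[0,T)$, the solution continues smoothly past $T$. See \cite[Theorem 6.4.11]{Ho} and \cite[Section 9]{KSS}, and \cite[Section 10]{KSS2} for symmetric systems.

If $u$ and $\tilde u$ are smooth solutions and $|u'|$ is small, then $w=\tilde u-u$ satisfies $|\square_\gamma w|\le M|w'|$ on each compact set, for some $M$. Integrate \eqref{enid} over backward cones of speed $c_*=2\max c_I$. We find that $w$ vanishes in every such cone on whose base its data vanish. This gives uniqueness and finite speed of propagation.

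It is therefore enough to construct global solutions with $|u'|$ small for \emph{data of bounded support}, which we assume from now on. Indeed, take $\phi\in C_0^\infty(r<2)$ with $\phi=1$ for $r\le1$, and replace $(f,g)$ by $\phi(x/\rho)(f-a_\rho,g)$, $\rho\ge2$. Here $a_\rho$ is the mean of $f$ on $\{\rho<r<2\rho\}$ in Theorem \ref{T1}, and $a_\rho=0$ in Theorem \ref{T2}. This increases $\eps$ by at most a constant factor; in the first case we use Poincar\'e's inequality. If $u_\rho$ are the corresponding solutions, the functions $u_\rho+a_\rho$ on $\{r+c_*t\le\rho\}$ fit together to solve the original problem.

Finally we record that, at $t=0$,
\begin{equation}\label{data}
E_{12}\lesssim\eps\ \text{ in Theorem \ref{T1}},\qquad
\big\|\jr|u|_{41}\big\|_2\lesssim\eps\ \text{ in Theorem \ref{T2}}.
\end{equation}
To see this, note that at $t=0$ the operator $\Gamma^\alpha$ is a sum of terms $O(\jr^{|\beta|})\partial_x^\beta\partial_t^j$ with $|\beta|+j\le|\alpha|$. Put $U=(g,\nabla f)$. By the equation, $\partial_t^ju'(0)$ is a sum of products $b(U)\partial_x^{\beta_1}U\cdots\partial_x^{\beta_q}U$ with $b$ smooth, $q\ge1$ and $\sum|\beta_i|\le j$. After distributing the derivatives and the weights, we estimate the factor with most derivatives in $L^2$ and the others in $L^\infty$ by Sobolev's inequality.

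\subsection{Sobolev type estimates}

Let $A_1=\{r\le2\}$, and $A_p=\{p\le r\le p+1\}$ for integers $p\ge2$.

\begin{lemma}\label{Lsob}
For smooth $h$ we have
$\|h\|_\infty^2\le\sum_p\|h\|_{L^\infty(A_p)}^2\lesssim\big\|\jr^{-1}|h|_2\big\|_2^2$.
In particular, $\||u'|_k\|_\infty\lesssim m_{k+2}$.
\end{lemma}

\begin{proof}
On $A_1$ use $H^2\subset L^\infty$. For $p\ge2$ use the same embedding on $[p,p+1]\times\mathbb S^2$, where the derivatives are $\partial_r$ and $\Omega$, and $dr\,d\omega\simeq\jr^{-2}dx$. Then sum over $p$.
\end{proof}

\subsection{Estimates for the boosts}

\begin{lemma}\label{Lboost}
If $w$ is smooth on $[0,T)\times\R^3$ and has bounded support in $x$, then
\[
\|\Theta_cw\|_6+(1+t)\|\jr^{-1}w'\|_2\lesssim\|w'\|_2+\|Lw'\|_2+\|\Omega w'\|_2+t\|\square_cw\|_2 .
\]
\end{lemma}

\begin{proof}
A compactly supported vector field $V$ satisfies $\|\nabla V\|_2^2=\|\dv V\|_2^2+\|\operatorname{curl}V\|_2^2$. By \eqref{divcurl}, the right side of the lemma thus bounds $\|\nabla\Lambda_cw\|_2$. It plainly bounds $\|\nabla Lw\|_2$ and $\|\nabla\Omega w\|_2$ too. By the inequalities of Sobolev and Hardy it bounds $\|\Theta_cw\|_6+\|r^{-1}\Theta_cw\|_2$. Finally,
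\[
t\partial_tw=Lw-x\cdot\nabla w,\qquad c^2t\nabla w=\Lambda_cw-x\,\partial_tw,
\]
so that $t\jr^{-1}|w'|\lesssim r^{-1}|\Theta_cw|+|w'|$.
\end{proof}

\subsection{Estimates for the cubic terms}

\begin{lemma}\label{Lcubic}
If $u$ is a smooth solution and $|\alpha|\le k$, then for $t,r>0$
\[
|\partial_t\Gamma^\alpha u_I\;\square_{c_I}\Gamma^\alpha u_I|\lesssim t^{-1}G_{k+1}\,|u'|_{k+1}\,|u'|_k .
\]
\end{lemma}

\begin{proof}
Let $\xi=(-c,\omega)$, which is a null vector for the speed $c$. We have the classical identities
\[
(ct\pm r)(\partial_t\pm c\partial_r)=cL\pm\omega\cdot\Lambda_c,\qquad
c^2t(\nabla-\omega\partial_r)=\Lambda_c-\omega(\omega\cdot\Lambda_c),
\]
and $r|(\nabla-\omega\partial_r)w|\lesssim|\Omega w|$. Together they give
\begin{equation}\label{good}
(t+r)\,|w'-\xi\,\partial_rw|+|ct-r|\,|w'|\lesssim|\Theta_cw| .
\end{equation}

The function $\square_{c_I}\Gamma^\alpha u_I$ is a sum of constant coefficient forms
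\[
\sum B^{ij}\partial_iv\,\partial_jw,\qquad\sum Q^{ijl}\partial_iv\,\partial_j\partial_lw,
\qquad v=\Gamma^\mu u_J,\quad w=\Gamma^\nu u_K,\quad|\mu|,|\nu|\le k,
\]
which satisfy \eqref{null} if $c_I=c_J=c_K$ (cf.\ \cite[Lemma 4.1]{ST}). Indeed, when a field is applied to such a form, the Leibniz rule leaves one extra form. It is zero for $\partial$ and a multiple of the given form for $L$. For $\Omega$, its symbol is, up to sign, the derivative of the given symbol along a rotation, and rotations preserve the cone.

If $c_I,c_J,c_K$ are not all equal, then $t\lesssim|c_It-r|+|c_Jt-r|+|c_Kt-r|$. Use each weight on the factor of the same speed and apply \eqref{good}. One of the three factors is then replaced by $t^{-1}G_{k+1}$, and the product of the other two is $O(|u'|_{k+1}|u'|_k)$.

If the three speeds equal $c$, then \eqref{good} gives $\partial_iv=\xi_i\partial_rv+O(t^{-1}G_k)$, and likewise for $w$. Applying it to $w'$, once in each index of the symmetric matrix $w''$, gives
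\[
\partial_j\partial_lw=\xi_j\xi_l\,\partial_r^2w+O(t^{-1}G_{k+1}).
\]
Substitute these in the forms, one factor at a time. The leading terms vanish by \eqref{null}. The remainders are $O(t^{-1}G_{k+1}|u'|_{k+1})$, and $|\partial_t\Gamma^\alpha u_I|\lesssim|u'|_k$.
\end{proof}

\section{Continuity argument for Theorem \ref{T1}}

\begin{proposition}\label{P1}
There are $\eta_0,C>0$ with the following property. Let $\eps\le\eta\le\eta_0$, and let $u$ be a smooth solution of \eqref{P} with $E_9\le\eta$ on $[0,T)$. Then on $[0,T)$:
\begin{enumerate}
\item[(1)] $m_8\le C\eta(1+t)^{-1}$;
\item[(2)] $E_{12}\le C\eps(1+t)^{C\eta}$;
\item[(3)] $\|G_{11}\|_6+(1+t)m_{11}\le C\eps(1+t)^{C\eta}$;
\item[(4)] $E_9\le C\eps$.
\end{enumerate}
\end{proposition}

\subsection{Proof of Theorem \ref{T1}}

Fix $\eta\le\eta_0$ so small that $E_9\le\eta$ implies \eqref{cont}. Take $\eps\le\eta$ so small that $E_9(0)\le\eta/2$ and the bound in (4) is at most $\eta/2$. By continuity, $E_9\le\eta/2$ for as long as the solution exists. Hence it is global, and the theorem follows from Subsection \ref{Sloc}.\qed

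\subsection{Proof of Proposition \ref{P1}}

By Lemma \ref{Lsob}, $\||u'|_6\|_\infty\lesssim m_8\le\eta$. Apply Lemma \ref{Lboost} to each $\Gamma^\alpha u_I$ with $c=c_I$, and use \eqref{prod} with $n=6$. This gives
\begin{equation}\label{key}
\|G_k\|_6+(1+t)m_k\lesssim(1+t\,m_8)E_{k+1}\qquad(k\le11).
\end{equation}

(1) Take $k=8$. Since $E_9\le\eta$, the term $t\,m_8E_9$ is absorbed on the left.

(2) By \eqref{energy}, \eqref{prod} and \eqref{data}, $E_{12}(t)\lesssim\eps+\int_0^tm_8E_{12}\,ds$. Now use (1) and Gronwall's inequality.

(3) This is \eqref{key} with $k=11$, combined with (1) and (2).

(4) For $t\le1$ use (2). For $t\ge1$, Lemma \ref{Lcubic} and H\"older's inequality give
\begin{multline}\label{low}
\frac{d}{dt}\sum_{I,\,|\alpha|\le9}\int\big(|\partial_t\Gamma^\alpha u_I|^2+c_I^2|\nabla\Gamma^\alpha u_I|^2\big)\,dx
\lesssim t^{-1}\|G_{10}\|_6\,E_{10}\,\big\||u'|_9\big\|_3\\
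\lesssim t^{-1}\|G_{10}\|_6\,E_{10}\,E_9^{2/3}\,m_{11}^{1/3}\lesssim\eps^3t^{-4/3+C\eta}.
\end{multline}
Here we used $\|h\|_3\le\|h\|_2^{2/3}\|h\|_\infty^{1/3}$, Lemma \ref{Lsob}, (2) and (3). The last bound is integrable if $\eta_0$ is small, so $E_9^2\lesssim\eps^2$.\qed

\section{Estimates for the proof of Theorem \ref{T2}}

From now on $u$ is a smooth solution of \eqref{PE}, and its norms are taken over $\R^3\setminus\K$. Fix a smooth radial function $\chi$ with $\chi=0$ for $r\le1$ and $\chi=1$ for $r\ge2$. Put
\[
\tilde\Omega=\chi\Omega,\qquad\tilde L=t\partial_t+\chi\,x\cdot\nabla .
\]
Now $\Gamma^\alpha$ denotes a product of the fields $\partial,\tilde\Omega,\tilde L$, and $|\alpha|$ denotes its order, where \emph{each $\partial$ counts $1$ and each $\tilde\Omega$ or $\tilde L$ counts $3$}. We redefine $|h|_k$ and the quantities \eqref{norms} accordingly, leaving $\Theta_c$ unchanged. Thus $|h|_1$ and $|h|_2$ involve only $\partial$. The bound \eqref{data} remains valid with the same proof.

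We call $\Gamma^\alpha$ \emph{tangential} if it contains none of $\partial_1,\partial_2,\partial_3$. In that case $\Gamma^\alpha u=0$ on $\partial\K$. With the sums taken over tangential products of order at most $k$, put
\[
\tilde E_k=\sum\|(\Gamma^\alpha u)'\|_2,\qquad
\tilde Y_k=\sum\|(\Gamma^\alpha u)'\|_{L^2(r<4)},\qquad
Y_k=\big\||u'|_k\big\|_{L^2(r<2)} .
\]

\subsection{Commutator estimates}

For $\Gamma=\tilde\Omega$ or $\tilde L$ we have
\[
[\partial,\Gamma]=\sum_ja_j(x)\partial_j,\qquad
[\square_c,\Gamma]=\kappa\,\square_c+\sum_{1\le|\beta|\le2}b_\beta(x)\partial^\beta .
\]
Here $\kappa\in\{0,2\}$, the $a_j$ and $b_\beta$ are smooth, and for $r\ge2$ the $a_j$ are constant and the $b_\beta$ vanish. By the first identity, a factor $\partial$ can still be moved through a product at the cost of lower order terms. By the second, $\square_{c_I}\Gamma^\alpha u_I$ has the form described before \eqref{prod}, up to terms $\Gamma^\mu(b_\beta\partial^\beta\Gamma^\nu u_I)$ with $|\mu|+|\nu|\le|\alpha|-3$. The Leibniz rule therefore gives $|F|_k\lesssim|u'|_{20}|u'|_{k+1}$ for $k\le40$, and
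\begin{align}
|\square_{c_I}\Gamma^\alpha u_I|_s&\lesssim|F|_{|\alpha|+s}+\one_{r\le2}\,|u'|_{|\alpha|+s-2},\label{comm1}\\
|\square_\gamma\Gamma^\alpha u|&\lesssim|u'|_{20}|u'|_{40}+\one_{r\le2}\,|u'|_{38}\qquad(|\alpha|\le40).\label{comm2}
\end{align}

Lemma \ref{Lsob} holds on $\R^3\setminus\K$ with $|h|_6$ in place of $|h|_2$, since two rotations now have order $6$. So $\||u'|_k\|_\infty\lesssim m_{k+6}$. Put $\|h\|_*=\sum_p\|h\|_{L^2(A_p)}$, and note that $\|h\|_2\le\|h\|_*\lesssim\|\jr h\|_2$. The same lemma and the Cauchy--Schwarz inequality in $p$ give
\begin{equation}\label{Fstar}
\big\||F|_k\big\|_*\lesssim m_{26}E_{k+1}\qquad(k\le40).
\end{equation}

\subsection{Elliptic estimates}

\begin{lemma}\label{Lell}
For $k\le40$ we have $E_k\lesssim\tilde E_k+m_{26}E_k$ and $Y_k\lesssim\tilde Y_k+m_{26}E_k$.
\end{lemma}

\begin{proof}
For $h$ vanishing on $\partial\K$ and $s\ge1$, elliptic regularity gives
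\[
\|\nabla h\|_{H^s(r<R)}\lesssim\|\Delta h\|_{H^{s-1}(r<R')}+\|\nabla h\|_{L^2(r<R')},
\]
where $2\le R<R'$ are fixed or $R=R'=\infty$. Let $w=\Gamma^\alpha u_I$ with $\Gamma^\alpha$ tangential, and let $s=k-|\alpha|$. Apply the estimate repeatedly to the functions $\partial_t^jw$, writing $c_I^2\Delta=\partial_t^2-\square_{c_I}$. We obtain
\[
\sum_{|\beta|\le s}\|\partial^\beta w'\|_{L^2(r<2)}\lesssim
\sum_{j\le s}\|\partial_t^jw'\|_{L^2(r<4)}+\big\||\square_{c_I}w|_{s-1}\big\|_2,
\]
and the same with both regions replaced by the whole domain. By \eqref{comm1} and \eqref{Fstar}, the last term is $O(m_{26}E_k+Y_{k-1})$. Up to lower order terms, every product of order $k$ is some $\partial^\beta\Gamma^\alpha$ with $\Gamma^\alpha$ tangential. This proves the two claims with the extra terms $E_{k-1}$ and $Y_{k-1}$ respectively. Induction on $k$ removes them.
\end{proof}

\subsection{Estimates near the obstacle}

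The next lemma is a version of \cite[Lemma 2.9]{MS}, which was extended to nonzero data in \cite{LNS}.

\begin{lemma}\label{Llocal}
If $w$ is smooth, has bounded support in $x$ and vanishes on $\partial\K$, then
\begin{equation}\label{L1}
\int_0^T\|w'\|_{L^2(r<4)}\,dt\lesssim\big\|\jr|w|_2(0)\big\|_2+\int_0^T\big\||\square_cw|_1\big\|_*\,dt .
\end{equation}
\end{lemma}

\begin{proof}
Let $\zeta$ be smooth, with $\zeta=0$ for $r\le2$ and $\zeta=1$ for $r\ge3$. Let $v$ solve $\square_cv=H:=\zeta\,\square_cw$ in all of $\R^3$, with data $\zeta(w,\partial_tw)(0)$.

Take $\psi\in C_0^\infty(-5,5)$ equal to $1$ on $[-4,4]$, and fix $t$. By Huygens' principle, $v(t)$ and $v'(t)$ do not change in $\{r<4\}$ if we multiply the data by $\psi(r-ct)$ and $H(s)$ by $\psi(r-c(t-s))$. Apply the energy inequality and Hardy's inequality to the modified solution. With $S(\rho)=\{|r-\rho|<5\}$, we get
\[
\big\||v|_1(t)\big\|_{L^2(r<4)}\lesssim\big\||v|_1(0)\big\|_{L^2(S(ct))}+\int_0^t\|H(s)\|_{L^2(S(c(t-s)))}\,ds .
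\]
The same holds for $\nabla v$. Integrate in $t$ and use $\int_0^\infty\|h\|_{L^2(S(\rho))}\,d\rho\lesssim\|h\|_*$. It follows that the right side of \eqref{L1} bounds
\[
\int_0^T\big(\|v\|_{H^2(r<4)}+\|\partial_tv\|_{L^2(r<4)}\big)\,dt .
\]

The function $z=w-\chi v$ vanishes on $\partial\K$. Its data $(1-\zeta)(w,\partial_tw)(0)$ and its source
\[
\square_cz=(1-\zeta)\square_cw+c^2[\Delta,\chi]v
\]
are supported in $\{r\le3\}$. By \eqref{LED}, with time rescaled, and Duhamel's formula, there is $a'>0$ such that
\[
\|z'(t)\|_{L^2(r<4)}\lesssim e^{-a't}\big\||w|_2(0)\big\|_2+\int_0^te^{-a'(t-s)}\|\square_cz(s)\|_{H^1}\,ds .
\]
Integrating in $t$ and using the bound for $v$ proves \eqref{L1}.

In the last step we used \eqref{LED} for finite energy solutions with smooth data $(z_0,z_1)$ subject only to $z_0|_{\partial\K}=0$. This costs only a decrease of $a$. Normalize the data in $H^2\times H^1$, and cut them off in a boundary layer of width $\lambda$. The part removed has energy norm $O(\lambda^{1/2})$. The rest vanishes near $\partial\K$ and has $H^2\times H^1$ norm $O(\lambda^{-2})$. Use conservation of energy for the first part and \eqref{LED} for the second, with $\lambda\simeq e^{-at/3}$.
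\end{proof}

\begin{lemma}\label{LY}
For $k\le38$ we have $\displaystyle\int_0^tY_k\,ds\lesssim\eps+\int_0^tm_{26}E_{k+2}\,ds$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{Llocal} to $\Gamma^\alpha u_I$ for tangential $\Gamma^\alpha$ with $|\alpha|\le k$. By \eqref{data}, \eqref{comm1} and \eqref{Fstar},
\[
\int_0^t\tilde Y_k\,ds\lesssim\eps+\int_0^t(m_{26}E_{k+2}+Y_{k-1})\,ds .
\]
Now use Lemma \ref{Lell} and induction on $k$.
\end{proof}

\subsection{Estimates for the boosts}

\begin{lemma}\label{Lboost2}
For $k\le35$ we have
\[
\|G_k\|_{L^6(r>2)}+(1+t)m_k\lesssim E_{k+3}+t\,m_{26}E_{k+1}+(1+t)Y_k .
\]
\end{lemma}

\begin{proof}
Let $w=\Gamma^\alpha u_I$ with $|\alpha|\le k$. Then $\|w\|_{L^2(r<2)}\lesssim Y_k$. This is Poincar\'e's inequality if $\Gamma^\alpha$ is tangential, and otherwise $|w|\lesssim|u'|_{k-1}$. The fields $L-\tilde L$ and $\Omega-\tilde\Omega$ are spatial derivatives with bounded coefficients. Together with \eqref{comm1} this gives
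\begin{align*}
|(\chi w)'|+|L(\chi w)'|+|\Omega(\chi w)'|&\lesssim|u'|_{k+3}+(1+t)\one_{r\le2}\,(|w|+|u'|_k),\\
|\square_{c_I}(\chi w)|&\lesssim|F|_k+\one_{r\le2}\,(|w|+|u'|_k).
\end{align*}
Apply Lemma \ref{Lboost} to $\chi w$, extended by zero, and use \eqref{Fstar}. For $r>2$ we have $\chi w=w$, and the region $r<2$ contributes at most $Y_k$ to $m_k$.
\end{proof}

\section{Continuity argument for Theorem \ref{T2}}

\begin{proposition}\label{P2}
There are $\eta_0,C>0$ with the following property. Let $\eps\le\eta\le\eta_0$, and let $u$ be a smooth solution of \eqref{PE} with $E_{29}\le\eta$ on $[0,T)$. Then on $[0,T)$:
\begin{enumerate}
\item[(1)] $\int_0^tm_{26}\,ds\le C\eta\log(2+t)$;
\item[(2)] $E_{40}+\int_0^tY_{38}\,ds\le C\eps(2+t)^{C\eta}$;
\item[(3)] $\|G_{35}\|_{L^6(r>2)}+(1+t)(m_{35}+Y_{35})\le C\eps(2+t)^{C\eta}$;
\item[(4)] $E_{29}\le C\eps$.
\end{enumerate}
\end{proposition}

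\subsection{Proof of Theorem \ref{T2}}

Repeat the proof of Theorem \ref{T1} with $E_{29}$ and Proposition \ref{P2} in place of $E_9$ and Proposition \ref{P1}.\qed

\subsection{Proof of Proposition \ref{P2}}

We have $\||u'|_{20}\|_\infty\lesssim m_{26}\le\eta$. In particular, Lemma \ref{Lell} gives $E_k\lesssim\tilde E_k$ for $k\le40$.

(1) Take $k=26$ in Lemma \ref{Lboost2} and absorb the term $t\,m_{26}E_{27}$. We obtain
\begin{equation}\label{m}
m_{26}\lesssim(1+t)^{-1}E_{29}+Y_{26}.
\end{equation}
By Lemma \ref{LY}, $\int_0^tY_{26}\,ds\lesssim\eps+\eta\int_0^tm_{26}\,ds$. Integrate \eqref{m} and absorb the last integral.

(2) Apply \eqref{energy} to $\Gamma^\alpha u$ for tangential $\Gamma^\alpha$ with $|\alpha|\le40$. By \eqref{data} and \eqref{comm2},
\[
E_{40}(t)\lesssim\tilde E_{40}(t)\lesssim\eps+\int_0^t(m_{26}E_{40}+Y_{38})\,ds .
\]
Lemma \ref{LY} with $k=38$ then gives
\[
E_{40}(t)+\int_0^tY_{38}\,ds\lesssim\eps+\int_0^tm_{26}E_{40}\,ds .
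\]
Now use (1) and Gronwall's inequality.

(3) Since $t\partial_t=\tilde L-\chi\,x\cdot\nabla$, we have $|\partial_t((1+t)h)|\lesssim|h|_3$ for $r<2$. Taking $h=\Gamma^\alpha u'$ with $|\alpha|\le35$, we get
\[
(1+t)Y_{35}\lesssim\eps+\int_0^tY_{38}\,ds\lesssim\eps(2+t)^{C\eta}.
\]
By \eqref{m} and (2), the same bound holds for $(1+t)m_{26}$. The remaining terms of (3) are now bounded by Lemma \ref{Lboost2} with $k=35$.

(4) For $t\le1$ use (2). For $t\ge1$ let $w_I=\Gamma^\alpha u_I$, with $\Gamma^\alpha$ tangential and $|\alpha|\le29$. Since $w_I$ vanishes on $\partial\K$,
\[
\frac{d}{dt}\int\big(|\partial_tw_I|^2+c_I^2|\nabla w_I|^2\big)\,dx=2\int\partial_tw_I\,\square_{c_I}w_I\,dx .
\]
The region $r<2$ contributes $O(Y_{30}^2)$, because $|w_I'|+|w_I''|\lesssim|u'|_{30}$. For $r>2$ the fields are those of Section 2. Lemma \ref{Lcubic} holds there with the new orders, since its proof uses only that deleting factors does not raise the order and that $\partial$ has order $1$. As in \eqref{low}, the right side is therefore bounded by a constant times
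\[
Y_{30}^2+t^{-1}\|G_{30}\|_{L^6(r>2)}\,E_{30}\,E_{29}^{2/3}\,m_{35}^{1/3}\lesssim\eps^2t^{-4/3+C\eta}.
\]
This is integrable if $\eta_0$ is small. Hence $E_{29}\lesssim\tilde E_{29}\lesssim\eps$.\qed

\end{document}
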